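\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{An inverse yield surface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of the yield surface of an elastoplastic body, with known elasticity tensor, from displacement and traction on a part of its boundary. For perfect plasticity with an arbitrary measurable field of convex yield sets, we prove that these data determine the interior stress under every loading. Consequently they determine exactly the part of the yield set that loadings can reach. We also show that a single generic loading history determines the interior evolution for large classes of bodies and, under kinematic hardening, the whole yield surface.
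\end{abstract}

\maketitle

\section{Introduction}

An elastoplastic body responds elastically while its stress stays inside a convex set, the yield set, and it can flow irreversibly once the stress reaches the boundary of that set. Its slow deformation is governed by an evolutionary variational inequality \cite{DL,HR}, in which the region of flow is not known in advance. In a welded or heat-treated body the yield set varies from point to point, possibly discontinuously. In this paper we ask what boundary measurements reveal about it. We first treat perfect plasticity with many measurements, and then turn to a single measurement.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary and outward normal $\nu$, and $\Gamma\subset\partial\Omega$ is open and nonempty. We write $\Sym$ for the symmetric $n\times n$ matrices, $B_r\subset\Sym$ for the closed ball of radius $r$ about $0$, and $e(u)=\frac12(\nabla u+\nabla u^T)$. The inner product and norm of $L^2(\Omega;\Sym)$ are $(\cdot,\cdot)$ and $\|\cdot\|$.

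The elasticity tensor $C(x)$ is a known symmetric positive definite operator on $\Sym$. We assume that, in a neighborhood of $\oO$, it is either \emph{smooth and isotropic} or \emph{real-analytic}. Put $A=C^{-1}$ and $Lu=\dv Ce(u)$. In both cases a solution of $Lu=0$ on a connected open set vanishes identically if it vanishes on a nonempty open subset; see \cite{AM} for the isotropic case.

Let $X$ be the closure of $C_c^\infty(\Gamma;\R^n)$ in $H^{n+1}(\partial\Omega;\R^n)$. For $g\in X$, let $u_g$ solve $Lu_g=0$ in $\Omega$ with $u_g|_{\partial\Omega}=g$, and let $\sigma_g=Ce(u_g)$ be the \emph{elastic stress}. The map $g\mapsto\sigma_g$ is bounded from $X$ to $C(\oO;\Sym)$. A \emph{loading} is a continuous map $f:[0,\infty)\to X$ with $f(0)=0$. With the topology of locally uniform convergence, the loadings form a separable Fr\'echet space $\cL$.

\subsection{Perfect plasticity}

A \emph{yield set} is a family of closed convex sets $K(x)\subset\Sym$, $x\in\Omega$, all containing a common ball $B_r$ with $r>0$, such that $x\mapsto\dist(\xi,K(x))$ is measurable for each $\xi\in\Sym$. The sets may be unbounded and may have corners. The Prandtl--Reuss system for an initially unstressed body is
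\begin{equation}\label{eq:PR}
\begin{cases}
\dv\sigma=0,\quad \sigma\in K(x),\quad e(\dot u)-A\dot\sigma\in\mathcal N_{K(x)}(\sigma) &\text{in }\Omega,\\
u=f&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mathcal N$ denotes the normal cone. We use its standard formulation in terms of the stress \cite{DL,DDM}. Let
\[
S=\{\xi\in L^2(\Omega;\Sym):\dv\xi=0\},\qquad \cK=\{\xi\in S:\xi(x)\in K(x)\text{ a.e.}\}.
\]
For locally Lipschitz $f$, there is a unique locally Lipschitz $\sigma=\sigma^f:[0,\infty)\to\cK$ such that $\sigma(0)=0$ and
\begin{equation}\label{eq:VI}
\big(A\dot\sigma-e(u_{\dot f}),\,\xi-\sigma\big)\ge0\quad\text{for all }\xi\in\cK,\text{ for a.e. }t.
\end{equation}
The map $f\mapsto\sigma^f$ extends continuously to $\cL$, see Section \ref{sec:sweep}. We measure the traction $\sigma\nu$ on $\Gamma$, that is, the numbers
\begin{equation}\label{eq:traction}
\langle\sigma(t)\nu,g\rangle=(\sigma(t),e(u_g)),\qquad g\in X,\ t\ge0.
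\end{equation}

Measurements cannot detect a part of the yield set that the stress never visits. Choose dense sequences $(f_i)$ in $\cL$ and $(t_j)$ in $[0,\infty)$, and define the \emph{reachable yield set} by
\[
K^*(x)=\overline{\operatorname{conv}}\,\{\sigma^{f_i}(t_j,x):i,j\in\N\}\subset K(x).
\]
By continuity, $\sigma^f(t,x)\in K^*(x)$ a.e. for every $f$ and $t$. Up to null sets, $K^*$ is the smallest family of closed convex sets with this property, so it does not depend on the sequences chosen. Our first result says that the measurements carry exactly the same information as $K^*$.

\begin{theorem}\label{thm:perfect}
Let $K_1,K_2$ be yield sets, and let $\sigma_1^f,\sigma_2^f$ be the corresponding stresses in perfect plasticity. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma_1^f(t)\nu=\sigma_2^f(t)\nu$ on $\Gamma$ for all $f\in\cL$ and $t\ge0$.
\item[(ii)] $\sigma_1^f(t)=\sigma_2^f(t)$ in $\Omega$ for all $f\in\cL$ and $t\ge0$.
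\item[(iii)] $K_1^*(x)=K_2^*(x)$ for a.e. $x\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
One cannot replace $K^*$ by $K$, see Proposition \ref{prop:counter}. If $n=3$, $\Gamma=\partial\Omega$ and both bodies are elastically isotropic, then $C$ need not be known. Indeed, small loadings are purely elastic, so the data contain the linear displacement-to-traction map, and this map determines smooth Lam\'e moduli by \cite{OA}.
\end{remark}

\subsection{A single measurement}

Plastic flow alters the specimen, so it is desirable to use only one loading. Let $\D$ be either $\Sym$ or the space of trace-free symmetric matrices, and let $\Pi$ be the orthogonal projection onto $\D$. We call a yield set \emph{$\D$-bounded} if, for some $r>0$,
\begin{equation}\label{eq:bounded}
B_r\subset K(x)=K(x)+\D^\perp,\qquad \Pi K(x)\subset B_{1/r}.
\end{equation}
This covers the von Mises, Tresca and Hill criteria. Such a yield set is \emph{H\"older continuous} if $x\mapsto\Pi K(x)$ is H\"older continuous on $\Omega$, with some exponent, in the Hausdorff distance.

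Besides \eqref{eq:PR}, we consider linear kinematic hardening \cite{HR}:
\begin{equation}\label{eq:hard}
\begin{cases}
\dv\sigma=0,\quad e(u)=A\sigma+p&\text{in }\Omega,\\
\sigma-bp\in K(x),\quad \dot p\in\mathcal N_{K(x)}(\sigma-bp),\quad p(0)=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $p$ is the plastic strain, and the \emph{hardening modulus} $b(x)$ is measurable and lies between two positive constants. We say that $b$ is \emph{regular} if, in a neighborhood of $\oO$, either $b$ is smooth and $C$ is isotropic, or both are real-analytic.

\begin{theorem}\label{thm:single}
There is a dense $G_\delta$ set $\mathcal G\subset\cL$, depending only on $\Omega,\Gamma,C$ and $\D$, with the following property. Let $f\in\mathcal G$ and $0<T\le\infty$. Suppose that two bodies with $\D$-bounded yield sets $K_1,K_2$ have the same traction on $\Gamma$ for $0\le t<T$ under the loading $f$.
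\begin{enumerate}
\item[(i)] If both bodies are perfectly plastic and $K_1,K_2$ are H\"older continuous, then $\sigma_1(t)=\sigma_2(t)$ in $\Omega$ for $t<T$.
\item[(ii)] If both bodies obey \eqref{eq:hard}, with moduli $b_1,b_2$, then $p_1(t)=p_2(t)$ and $\sigma_1(t)=\sigma_2(t)$ in $\Omega$ for $t<T$.
\item[(iii)] If in case {\rm(ii)} $T=\infty$ and $b_1$ is regular, then $K_1=K_2$ and $b_1=b_2$ a.e. in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) and (iii) the yield sets are only measurable, so (iii) recovers, for example, a weakened region of arbitrary shape. For constant $C$, finitely many boundary patterns suffice in (i) and (ii), see Proposition \ref{prop:finite}. The set $\mathcal G$ comes from Baire's theorem, and we do not claim that it contains Lipschitz loadings. We do not know whether (i) holds for all measurable yield sets, and we prove no stability estimate.
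\end{remark}

The main difficulty is that the traction at a given time says little about the interior. It is unchanged if any divergence-free field with zero traction is added to the stress. Moreover, elliptic unique continuation does not apply across a plastic zone, whose location and constitutive law are both unknown.

We therefore encode interior information in time. We add to the loading a small, rapid oscillation that runs through finitely many boundary displacements $h_k$. Heuristically, flow in the direction $\zeta$ at the point $x$ then occurs only in the phase of the cycle for which $\zeta:\sigma_{h_k}(x)$ is largest. In Section \ref{sec:prelim} we choose the $h_k$ so that, on the pairs $(x,\zeta)$ belonging to any one phase, a given test field is close to an elastic stress. Pairings of the plastic strain with elastic stresses are measured, so the pairing with the test field can be assembled phase by phase. In Section \ref{sec:sweep} we justify this by an energy comparison that needs no information on the free boundary. The theorems are proved in Sections \ref{sec:perfect} and \ref{sec:single}.

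\subsection{Motivations and related results}

The identification of material parameters and residual stresses is a basic task in solid mechanics; see the survey \cite{BC}. Spatially varying yield stresses of welded joints are reconstructed numerically from full-field strain measurements in \cite{HHMP}. Optimal control methods for finding the internal state of an elastoplastic body appear in \cite{Stolz}, and a variational method for the Cauchy problem in incremental elastoplasticity appears in \cite{BAD}. Theorems \ref{thm:perfect} and \ref{thm:single} address the uniqueness question behind such methods when the yield set is itself unknown.

Uniqueness for nonlinear elastic laws without memory is studied in \cite{JK}. For variational inequalities, the closest result known to us is \cite{CLLOZ}, where a strictly superharmonic obstacle in the classical obstacle problem is recovered from the Dirichlet-to-Neumann map; see \cite{UZ} for a fractional problem. In these two works the constraint is a scalar bound on the solution. We know of no earlier uniqueness theorem for a spatially varying yield set in perfect plasticity, or from a single loading.

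Several of our tools are classical. The sweeping process is due to Moreau \cite{Mo}, and estimates like those of Lemma \ref{lem:est} are standard for hysteresis operators \cite{Kr}. Adding a rapid oscillation to the input of a nonlinear system is known in control theory as dithering \cite{ZS}. Lemma \ref{lem:interp} is a Runge-type duality argument in the manner of Lax \cite{Lax}, and the use of solutions to label interior points is related to the Poisson embedding of \cite{LLS}.

\section{Preliminary constructions}\label{sec:prelim}

Choose a small nonzero $\chi\in C_c^\infty(\Gamma)$ with $\chi\ge0$, and set
\[
\tO=\Omega\cup\{x+t\nu(x):x\in\partial\Omega,\ 0\le t<\chi(x)\},\qquad \omega=\tO\setminus\oO.
\]
Then $\tO$ is a smooth bounded connected domain, our assumptions on $C$ hold near its closure, $\omega\ne\emptyset$, and $\tO\cap\partial\Omega$ is relatively compact in $\Gamma$.

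We call $\tau\in C(\oO;\Sym)$ \emph{interpolable} if for any $x,y\in\oO$ there is $g\in X$ with $\sigma_g(x)=\tau(x)$ and $\sigma_g(y)=\tau(y)$.

\begin{lemma}\label{lem:interp}
The restriction to $\oO$ of any $\tau\in C_c^\infty(\tO;\Sym)$ is interpolable. In particular, $\{\sigma_g(x):g\in X\}=\Sym$ for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Since $\tau=0$ on $\oO\setminus\tO$, by linearity it is enough to show that
\begin{equation}\label{eq:two}
\Sym\times\{0\}\subset\{(\sigma_g(x),\sigma_g(y)):g\in X\}
\end{equation}
for $x\in\oO\cap\tO$ and $y\in\oO\setminus\{x\}$. Let $(\zeta,\zeta')$ be orthogonal to the subspace on the right. We must prove that $\zeta=0$.

For $F\in C_c^\infty(\tO;\R^n)$, let $v^F$ solve $Lv^F=F$ in $\tO$ with zero boundary values. The formula
\[
\langle w,F\rangle=\zeta:Ce(v^F)(x)+\zeta':Ce(v^F)(y)
\]
defines a distribution $w$ on $\tO$. If $F$ is supported in $\omega$, then $v^F|_\Omega=u_g$ for some $g\in C_c^\infty(\Gamma;\R^n)$. Hence $w=0$ in $\omega$. For $\varphi\in C_c^\infty(\tO;\R^n)$ we have $v^{L\varphi}=\varphi$, so
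\begin{equation}\label{eq:dual}
\langle Lw,\varphi\rangle=\zeta:Ce(\varphi)(x)+\zeta':Ce(\varphi)(y).
\end{equation}
By elliptic regularity and unique continuation, $w=0$ in the connected set $\tO\setminus\{x,y\}$. Near $x$, therefore, $w$ is a finite combination of derivatives of the Dirac mass at $x$. If this combination were nonzero, ellipticity would force $Lw$ to contain derivatives of order at least two, contrary to \eqref{eq:dual}. Thus $w=0$ near $x$, and \eqref{eq:dual} gives $\zeta=0$.
\end{proof}

The next lemma supplies the phases of the oscillation. It rests on the Kakutani--Stone theorem \cite{Stone}: if $Y$ is a compact Hausdorff space and $\mathcal A\subset C(Y;\R)$ is closed under maxima and minima, then a continuous function that agrees at each pair of points with some member of $\mathcal A$ lies in the uniform closure of $\mathcal A$.

\begin{lemma}\label{lem:lattice}
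Let $\tau$ be interpolable and $\eta>0$. There are finitely many $h_k,g_k\in X$, $0\le k<m$, with $h_0=0$, such that
\begin{equation}\label{eq:gap}
\zeta:\sigma_{h_k}(x)+\big|\zeta:(\tau-\sigma_{g_k})(x)\big|\le\max_l\,\zeta:\sigma_{h_l}(x)+\eta
\end{equation}
for all $k$, all $x\in\oO$ and all $\zeta\in\Sym$ with $|\zeta|=1$.
\end{lemma}

\begin{proof}
On $Y=\oO\times\{|\zeta|=1\}$ put $\hat g(x,\zeta)=\zeta:\sigma_g(x)$ and $\hat\tau(x,\zeta)=\zeta:\tau(x)$. Let $\mathcal A$ consist of the differences $\alpha-\beta$, where $\alpha=\max_i\hat a_i$ and $\beta=\max_j\hat b_j$ for finite families $a_i,b_j\in X$. Such maxima are closed under addition, so $\mathcal A$ is a vector space. It is a lattice because
\[
\max(\alpha-\beta,\alpha'-\beta')=\max(\alpha+\beta',\alpha'+\beta)-(\beta+\beta').
\]
By the Kakutani--Stone theorem we can choose $\alpha,\beta$ with $|\hat\tau-(\alpha-\beta)|\le\eta$. After adding $\max(-\hat a_1,-\hat b_1)$ to both $\alpha$ and $\beta$, we may assume that both families contain $0$.

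Let $(h_k,g_k)$ enumerate the pairs $(a_i+b_j,\,a_i-b_j)$, starting with $(0,0)$. Then $\max_l\hat h_l=\alpha+\beta$, and
\[
|\alpha-\beta-\hat g_k|\le(\alpha-\hat a_i)+(\beta-\hat b_j)=\max_l\hat h_l-\hat h_k.\qedhere
\]
\end{proof}

\section{Sweeping processes and oscillating loadings}\label{sec:sweep}

We put the two models in a common form. Let $V\subset L^2(\Omega;\Sym)$ be a closed subspace containing every $\sigma_g$, and let $M$ be a self-adjoint operator on $V$ with $\kappa^{-1}\le M\le\kappa$. For a yield set $K\supset B_r$, write
\[
\cK=\{\xi\in V:\xi(x)\in K(x)\text{ a.e.}\},\qquad H_K(x,\zeta)=\sup_{\xi\in K(x)}\xi:\zeta.
\]
The \emph{process} $(K,M)$ is the problem
\begin{equation}\label{eq:sweep}
p(0)=0,\qquad s:=\sigma_f-Mp\in\cK,\qquad(\dot p,s-\xi)\ge0\quad\text{for all }\xi\in\cK.
\end{equation}
This is a sweeping process for the inner product $(M^{-1}\cdot,\cdot)$. By \cite{Mo}, it has a unique locally Lipschitz solution $p:[0,\infty)\to V$ for each locally Lipschitz loading $f$. Testing with the values of $s$ at neighboring times gives $(\dot p,\dot s)=0$ a.e., and hence
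\begin{equation}\label{eq:speed}
\|\dot p\|\le\kappa\|\sigma_{\dot f}\|.
\end{equation}

For perfect plasticity, take $V=S$ and $M=(P_SA|_S)^{-1}$, where $P_S$ is the orthogonal projection onto $S$. Then \eqref{eq:VI} is \eqref{eq:sweep} with
\begin{equation}\label{eq:pperfect}
s=\sigma,\qquad p=P_SA(\sigma_f-\sigma).
\end{equation}
For hardening, take $V=L^2(\Omega;\Sym)$. Define $Rp=C(p-e(v))$, where $v\in H_0^1(\Omega;\R^n)$ is determined by $\dv Rp=0$. The operator $R$ is bounded, self-adjoint and nonnegative. The linear equations in \eqref{eq:hard} say that $\sigma=\sigma_f-Rp$, so \eqref{eq:hard} is \eqref{eq:sweep} with $M=b+R$ and $s=\sigma-bp$. In both models,
\begin{equation}\label{eq:data}
(p(t),\sigma_g)=\big(\sigma_{f(t)}-\sigma(t),\,e(u_g)\big),\qquad g\in X.
\end{equation}
By \eqref{eq:traction}, the traction on $\Gamma$ therefore determines the numbers $(p(t),\sigma_g)$.

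For the following estimates, fix $r$, $\kappa$, an integer $T\ge1$ and a locally Lipschitz loading $f_0$. Put
\[
\Lambda=\int_0^T\|\sigma_{\dot f_0}\|\,dt,\qquad E=16\kappa\Lambda^2.
\]
We write $d=(\dot p,s)\ge0$ for the dissipation rate. In this section, constants $c$ depend on $(K,M)$ only through $r$ and $\kappa$.

\begin{lemma}\label{lem:est}
Let $f$ be a locally Lipschitz loading with $\|\sigma_{f-f_0}\|_{L^\infty}\le r/2$ on $[0,T]$. Then, for $0\le t_0\le t\le T$,
\begin{gather}
\|p(t)\|\le4\kappa\Lambda,\qquad\int_0^Td\,dt\le E,\label{eq:diss}\\
\|p(t)-p(t_0)\|^2\le c\int_{t_0}^td\,dt'.\label{eq:osc}
\end{gather}
If $\tilde f$ is another such loading, with solution $\tilde p$, then
\begin{equation}\label{eq:stab}
\sup_{[0,T]}\|p-\tilde p\|^2\le\frac{4\kappa E}{r}\,\sup_{[0,T]}\|\sigma_{f-\tilde f}\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Since $B_r\subset K$, \eqref{eq:sweep} gives
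\begin{equation}\label{eq:Linfty}
|(\dot p,\xi)|\le r^{-1}\|\xi\|_{L^\infty}\,d\qquad\text{for }\xi\in V\cap L^\infty.
\end{equation}
Thus $d=(\dot p,\sigma_f-Mp)\le(\dot p,\sigma_{f_0})+d/2-(\dot p,Mp)$. Integrating, and integrating by parts in the first term, we get
\[
\frac12\int_0^td\,dt'+\frac12(Mp(t),p(t))\le2\Lambda\sup_{[0,T]}\|p\|.
\]
This implies \eqref{eq:diss}. Next, \eqref{eq:sweep} with $\xi=s(t_0)$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(M(p-p(t_0)),p-p(t_0)\big)\le(\dot p,\sigma_{f-f(t_0)})\le c\,d,
\]
which proves \eqref{eq:osc}. Finally, testing each of the two inequalities with the other solution gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(M(p-\tilde p),p-\tilde p\big)\le(\dot p-\dot{\tilde p},\sigma_{f-\tilde f}).
\]
Now \eqref{eq:stab} follows from \eqref{eq:Linfty} and \eqref{eq:diss}.
\end{proof}

Locally Lipschitz loadings are dense in $\cL$. By \eqref{eq:stab}, the map $f\mapsto p$ extends continuously to $\cL$, and this defines the solution for a general loading. The relations $s=\sigma_f-Mp\in\cK$ and \eqref{eq:data} persist. Moreover, the maps
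\begin{equation}\label{eq:equi}
\cL\ni f\longmapsto(p,s)\in C([0,T];V\times V)
\end{equation}
are equicontinuous at each point of $\cL$, as $(K,M)$ ranges over all processes with given $r$ and $\kappa$.

We now introduce the oscillation. Fix an interpolable $\tau\in V$ and $\eta>0$, and take $h_k,g_k$ from Lemma \ref{lem:lattice}. Let $(h(t),g(t))$ be the $1$-periodic path that equals $(h_k,g_k)$ at $t=k/m$ and is affine between these times. By convexity, \eqref{eq:gap} holds with $(h(t),g(t))$ in place of $(h_k,g_k)$. For $N\in\N$ and $\eps>0$ with
\begin{equation}\label{eq:eps}
\eps\max_k\|\sigma_{h_k}\|_{L^\infty}\le r/4,
\end{equation}
set
\[
f_{\eps,N}(t)=f_0(t)+\eps h(Nt),\qquad g^N(t)=g(Nt).
\]
Let $p,s$ solve \eqref{eq:sweep} with the loading $f_{\eps,N}$, and put
\[
\bar s=\sigma_{f_0}-Mp=s-\eps\sigma_{h(Nt)},\qquad
\cE_N(K,M)=\int_0^T\big|(\dot p,\tau-\sigma_{g^N})\big|\,dt.
\]
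Thus $\cE_N$ is the error made in replacing $(\dot p,\tau)$ by a measured quantity. We estimate it by comparison with a body that has a smaller yield set and is loaded without oscillation.

\begin{lemma}\label{lem:compare}
Let $\widehat K$ be a yield set with $\widehat K(x)+\eps\sigma_{h_k}(x)\subset K(x)$ a.e. for every $k$. Let $\hat p,\hat s$ solve the process $(\widehat K,M)$ with the loading $f_0$. Then
\[
\cE_N(K,M)\le\frac{\eta E}{r}+\frac{I_N}{\eps},\qquad I_N:=\int_0^T(\dot{\hat p},\bar s-\hat s)\,dt.
\]
\end{lemma}

\begin{proof}
Consider $\xi_\pm=\hat s+\eps\sigma_{h(Nt)}\pm\eps(\tau-\sigma_{g^N})\in V$. For a.e. $x$ and all unit $\zeta$, inequality \eqref{eq:gap} and the bound $H_K\ge r$ give
\[
\zeta:\xi_\pm\le\max_l\,\zeta:(\hat s+\eps\sigma_{h_l})+\eps\eta\le H_K+\eps\eta\le(1+\eps\eta/r)H_K.
\]
Hence $\xi_\pm/(1+\eps\eta/r)\in\cK$, and $(\dot p,\xi_\pm)\le(1+\eps\eta/r)d$. Since $d=(\dot p,\bar s+\eps\sigma_{h(Nt)})$, this reads
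\[
\eps\big|(\dot p,\tau-\sigma_{g^N})\big|\le(\dot p,\bar s-\hat s)+\frac{\eps\eta}{r}\,d.
\]
We have $\bar s-\hat s=-M(p-\hat p)$, and so
\[
(\dot p,\bar s-\hat s)=-\frac12\frac{\mathrm d}{\mathrm dt}\big(M(p-\hat p),p-\hat p\big)+(\dot{\hat p},\bar s-\hat s).
\]
Integrate over $[0,T]$, and use $p(0)=\hat p(0)$ and \eqref{eq:diss}.
\end{proof}

To find one loading that works for many bodies, we need to control $I_N$ uniformly. A family $\cF$ of processes with common $V,r,\kappa$ is called \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(a)] The operator $M$ is the same for all members. Every sequence of yield sets from $\cF$ has a subsequence $(K_i)$ for which there is a yield set $K_\infty\supset B_r$ such that, for each $\delta\in(0,1)$,
\[
(1-\delta)K_\infty\subset K_i\subset(1+\delta)K_\infty\quad\text{for all large }i.
\]
\item[(b)] $V=L^2(\Omega;\Sym)$, and every yield set in $\cF$ satisfies \eqref{eq:bounded}.
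\end{enumerate}
A finite family with a common $M$ is of type (a).

\begin{proposition}\label{prop:main}
If $\cF$ is admissible and $\eps$ satisfies \eqref{eq:eps}, then
\[
\limsup_{N\to\infty}\ \sup_{(K,M)\in\cF}\cE_N(K,M)\le\eta E/r.
\]
\end{proposition}

\begin{proof}
Divide $[0,T]$ into the periods $J_j=[j/N,(j+1)/N]$, and let $o_j$ be the diameter of $\bar s(J_j)$ in $V$. By \eqref{eq:osc} and \eqref{eq:diss},
\[
\sum_jo_j^2\le c\sum_j\Big(N^{-2}+\int_{J_j}d\,dt\Big)\le c,
\]
with $c$ independent of $N$. For each $k$, every period contains a time at which $\bar s+\eps\sigma_{h_k}=s\in\cK$. Therefore
\begin{equation}\label{eq:avg}
\int_0^T\dist\big(\bar s(t)+\eps\sigma_{h_k},\cK\big)^2\,dt\le\frac cN\qquad\text{for every }k.
\end{equation}

\emph{Case} (a). Take $N_i\to\infty$ and $(K_i,M)\in\cF$ along which $\cE_{N_i}(K_i,M)$ tends to the limit superior. After passing to a subsequence, we have a set $K_\infty$ as in (a). By \eqref{eq:diss}, we may also assume that the corresponding functions $\bar s_i$ converge weakly in $L^2(0,T;V)$ to some $\bar s_\infty$.

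Fix $0<\delta\le1/4$ and put
\[
\widehat K=\bigcap_k\big((1-\delta)K_\infty-\eps\sigma_{h_k}\big)\supset B_{r/2}.
\]
Lemma \ref{lem:compare} applies to $K_i$ for large $i$, with $\hat p,\hat s$ independent of $i$. The integral in \eqref{eq:avg}, with $(1+\delta)\cK_\infty$ in place of $\cK$, is a convex continuous functional of $\bar s$. Weak lower semicontinuity gives $\bar s_\infty+\eps\sigma_{h_k}\in(1+\delta)\cK_\infty$ for all $k$ and a.e. $t$.

For unit $\zeta$, write $H=H_{K_\infty}(x,\zeta)$. By \eqref{eq:eps}, $(1-\delta)H-\eps\zeta:\sigma_{h_k}\ge H/2$. Hence
\[
\zeta:\bar s_\infty\le(1+\delta)H-\eps\zeta:\sigma_{h_k}\le(1+4\delta)\big((1-\delta)H-\eps\zeta:\sigma_{h_k}\big).
\]
So $\bar s_\infty/(1+4\delta)$ takes values in $\widehat K$, and we may use it as a test field for $\hat p$. With \eqref{eq:diss} for the process $(\widehat K,M)$, this gives
\[
\lim_iI_{N_i}=\int_0^T(\dot{\hat p},\bar s_\infty-\hat s)\,dt\le4\delta\int_0^T(\dot{\hat p},\hat s)\,dt\le4\delta E.
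\]
Apply Lemma \ref{lem:compare} and let $\delta\to0$.

\emph{Case} (b). Put $\widehat K=\bigcap_k(K-\eps\sigma_{h_k})$. Then $B_{r/2}\subset\widehat K$, and $\widehat K\subset K$ because $h_0=0$. Since $\widehat K$ is invariant under translation by $\D^\perp$, the rate $\dot{\hat p}$ takes values in $\D$. Let
\[
a(t,x)=\sum_k\dist\big(\bar s(t,x)+\eps\sigma_{h_k}(x),K(x)\big),\qquad \xi=\frac{\bar s}{1+2a/r}.
\]
Each convex set $K-\eps\sigma_{h_k}$ contains $B_{r/2}$, so its closed $a$-neighborhood lies in its dilate by $1+2a/r$. Thus $\xi\in\widehat K$, and \eqref{eq:bounded} gives $|\Pi(\bar s-\xi)|=(2a/r)|\Pi\xi|\le2a/r^2$. Consequently
\[
(\dot{\hat p},\bar s-\hat s)\le(\dot{\hat p},\bar s-\xi)\le2r^{-2}\|\dot{\hat p}\|\,\|a\|_{L^2(\Omega)}.
\]
By \eqref{eq:speed} and \eqref{eq:avg}, $I_N\le cN^{-1/2}$ uniformly over $\cF$. Lemma \ref{lem:compare} completes the proof.
\end{proof}

\begin{corollary}\label{cor:generic}
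Let $\cF$ be admissible, $\tau\in V$ interpolable, $T\in\N$ and $\gamma>0$. There is a dense open set $\mathcal U\subset\cL$ with the following property. Let $f\in\mathcal U$ and $t\le T$, and suppose that the solutions $p_1,p_2$ of two members of $\cF$ satisfy
\begin{equation}\label{eq:same}
(p_1(t'),\sigma_g)=(p_2(t'),\sigma_g)\qquad\text{for all }g\in X,\ t'\le t.
\end{equation}
Then $|(p_1(t)-p_2(t),\tau)|\le\gamma$.
\end{corollary}

\begin{proof}
It suffices to find an open set with this property inside any given neighborhood of a locally Lipschitz loading $f_0$. Choose $\eta$ with $\eta E/r<\gamma/4$. Next choose $\eps$ satisfying \eqref{eq:eps} and so small that $f_{\eps,N}$ lies in the interior of the neighborhood for every $N$. Finally, choose $N$ with $\cE_N\le\gamma/4$ on $\cF$. For $t\le T$, define
\[
\ell_t(p)=(p(t),\tau)-(p(t),\sigma_{g^N(t)})+\int_0^t(p,\sigma_{\dot g^N})\,dt'.
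\]
These linear functionals are uniformly bounded on $C([0,T];V)$.

For the loading $f_{\eps,N}$, integration by parts gives $|\ell_t(p)|\le\cE_N\le\gamma/4$. By the equicontinuity of \eqref{eq:equi}, there is a neighborhood of $f_{\eps,N}$ on which $|\ell_t(p)|\le\gamma/2$ for all $t\le T$ and all members of $\cF$. If \eqref{eq:same} holds, then $\ell_t(p_1)-\ell_t(p_2)=(p_1(t)-p_2(t),\tau)$, and the claim follows.
\end{proof}

\section{Inverse problem for perfect plasticity}\label{sec:perfect}

In perfect plasticity only divergence-free test fields are available. Let $\mathcal T\subset S$ be the set of restrictions to $\Omega$ of the divergence-free fields in $C_c^\infty(\tO;\Sym)$. Together with the traction, these fields detect every stress.

\begin{lemma}\label{lem:complete}
If $\rho\in S$, $\rho\nu=0$ on $\Gamma$, and $(A\rho,\tau)=0$ for all $\tau\in\mathcal T$, then $\rho=0$.
\end{lemma}

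\begin{proof}
Extend $\rho$ by zero to $\tO$. A test function on $\tO$ has its trace on $\partial\Omega$ supported in $\Gamma$, so the extension is divergence-free. By Lemma \ref{lem:donati} in Appendix \ref{app}, $A\rho=e(v)$ for some $v\in H^1_{\rm loc}(\tO;\R^n)$. Then $Lv=0$ in $\tO$ and $e(v)=0$ in $\omega$. After subtracting a rigid motion, $v$ vanishes on a ball in $\omega$. Unique continuation gives $v=0$, and so $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Assume (i). The two processes form an admissible family of type (a). By \eqref{eq:data}, they satisfy \eqref{eq:same} for every loading and every $t$. Fix $t\ge0$ and $\tau\in\mathcal T$, which is interpolable by Lemma \ref{lem:interp}. For each $\gamma>0$, Corollary \ref{cor:generic} and \eqref{eq:pperfect} give
\[
\big|\big(A(\sigma_1^f(t)-\sigma_2^f(t)),\tau\big)\big|\le\gamma
\]
for a dense set of loadings, and hence by continuity for all loadings. Letting $\gamma\to0$ and applying Lemma \ref{lem:complete} to $\rho=\sigma_1^f(t)-\sigma_2^f(t)$, we obtain (ii).

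Clearly (ii) implies both (i) and (iii). Finally, assume (iii) and let $f$ be locally Lipschitz. Then $\sigma_1^f(t)$ takes values in $K_1^*=K_2^*\subset K_2$, and likewise $\sigma_2^f(t)$ takes values in $K_1$. We may therefore test \eqref{eq:VI} for each body with the stress of the other. Adding the two inequalities gives
\[
\frac{\mathrm d}{\mathrm dt}\big(A(\sigma_1^f-\sigma_2^f),\sigma_1^f-\sigma_2^f\big)\le0.
\]
Thus $\sigma_1^f=\sigma_2^f$, and (ii) follows by density.
\end{proof}

\section{Inverse problem with a single measurement}\label{sec:single}

For $j\in\N$, let $\cF_j^{\rm p}$ be the family of perfectly plastic bodies that satisfy \eqref{eq:bounded} with $r=1/j$ and
\[
|H_K(x,\zeta)-H_K(y,\zeta)|\le j|x-y|^{1/j}\qquad\text{for }\zeta\in\D,\ |\zeta|=1.
\]
On unit vectors of $\D$, these support functions lie between $1/j$ and $j$, and they are $j$-Lipschitz in $\zeta$. By the Arzel\`a--Ascoli theorem, $\cF_j^{\rm p}$ is admissible of type (a).

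Let $\cF_j^{\rm h}$ be the family of hardening bodies that satisfy \eqref{eq:bounded} with $r=1/j$ and $1/j\le b\le j$. It is admissible of type (b). Each body in Theorem \ref{thm:single} belongs to $\cF_j^{\rm p}$, or to $\cF_j^{\rm h}$, for all large $j$.

We define $\mathcal G$ as the intersection of the following countably many open sets.
\begin{enumerate}
\item The sets $\mathcal U$ of Corollary \ref{cor:generic} for $\cF_j^{\rm p}$, $T=j$ and $\gamma=1/j$. Here $j\in\N$, and $\tau$ runs through a countable $L^2$-dense subset of $\mathcal T$.
\item The same sets for $\cF_j^{\rm h}$, where $\tau$ runs through a countable $L^2$-dense subset of $C_c^\infty(\Omega;\Sym)$.
\item The sets $\mathcal W(g,j)$, where $j\in\N$ and $g$ runs through a countable dense subset $X_0$ of $X$. Here $\mathcal W(g,j)$ is the interior of the set of those $f$ for which there are a time $t_0$ and a locally Lipschitz loading $\tilde f$ such that
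\begin{equation}\label{eq:ramp}
\tilde f(t_0+t)=jtg\quad\text{for }0\le t\le1,
\end{equation}
and the solutions for $f$ and $\tilde f$ satisfy
\begin{equation}\label{eq:close}
\sup_{[0,t_0+1]}\big(\|p-\tilde p\|+\|s-\tilde s\|\big)\le1/j\quad\text{for every body in }\cF_j^{\rm h}.
\end{equation}
\end{enumerate}
A Lipschitz loading on a bounded time interval can be continued so that \eqref{eq:ramp} holds at a later time $t_0$. Such continuations are dense in $\cL$, and they lie in $\mathcal W(g,j)$ by the equicontinuity of \eqref{eq:equi}. So all the listed sets are dense, and $\mathcal G$ is a dense $G_\delta$ set by Baire's theorem.

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $f\in\mathcal G$ and $t<T$. By \eqref{eq:data}, the two bodies satisfy \eqref{eq:same}. Letting $j\to\infty$ in (1) or (2), we find that $(p_1(t)-p_2(t),\tau)=0$ for each of the chosen fields $\tau$. In perfect plasticity, \eqref{eq:pperfect} and Lemma \ref{lem:complete} then give $\sigma_1(t)=\sigma_2(t)$. With hardening, density gives $p_1(t)=p_2(t)$, and the stresses $\sigma_f-Rp_i$ agree as well. This proves (i) and (ii).

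We turn to (iii). Constants may now depend on the two bodies and on $g$, but not on $j$. By \eqref{eq:bounded}, the plastic strains take values in $\D$, and $\|\Pi s_i\|\le c$ under every loading. Let $M_i'$ be the restriction of $\Pi(b_i+R)$ to $L^2(\Omega;\D)$, which is self-adjoint and coercive. Put $Z_ig=(M_i')^{-1}\Pi\sigma_g$. Under any loading $f$,
\begin{equation}\label{eq:Z}
p_i(t)=Z_if(t)-(M_i')^{-1}\Pi s_i(t).
\end{equation}

We first recover the modulus. Let $g\in X_0$, and for large $j$ take $t_0$ and $\tilde f$ from \eqref{eq:ramp}. Applying \eqref{eq:Z} to $\tilde f$ and using \eqref{eq:close}, we get $\|p_i(t_0+1)-jZ_ig\|\le c$. Since $p_1=p_2$, letting $j\to\infty$ shows that $Z_1=Z_2=:Z$. The definition of $Z_i$ now gives
\begin{equation}\label{eq:b}
b_1Zg=\Pi\rho_g=b_2Zg,\qquad\text{where }\rho_g=\sigma_g-RZg.
\end{equation}
By the definition of $R$, we have $\dv\rho_g=0$ and $A\rho_g+Zg=e(u)$ for some $u$ with boundary values $g$. Hence $\rho_g$ is the elastic stress with boundary data $g$ for the tensor $(A+b_1^{-1}\Pi)^{-1}$. Since $b_1$ is regular, this tensor is smooth and isotropic, or real-analytic, near $\oO$. Lemma \ref{lem:interp}, applied to it, shows that
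\begin{equation}\label{eq:span}
\{Zg(x):g\in X_0\}\ \text{ is dense in }\D\text{ for every }x\in\Omega.
\end{equation}
So \eqref{eq:b} gives $b_1=b_2$ a.e. In particular $s_1=s_2$ under the loading $f$, and this common field takes values in $K_1\cap K_2$.

It remains to recover the yield set. Let $g\in X_0$ and $\xi\in\cK_1$. On $[t_0,t_0+1]$, differentiating \eqref{eq:Z} for $\tilde f$ and inserting the result in \eqref{eq:sweep} gives
\[
0\le j\,(Zg,\tilde s_1-\xi)-\frac12\frac{\mathrm d}{\mathrm dt}\big((M_1')^{-1}\Pi(\tilde s_1-\xi),\Pi(\tilde s_1-\xi)\big).
\]
We integrate, divide by $j$ and use \eqref{eq:close} to obtain
\[
(Zg,\xi)\le\int_{t_0}^{t_0+1}(Zg,s_1)\,dt+\frac cj\le\int_\Omega\min_{i=1,2}H_{K_i}(x,Zg(x))\,dx+\frac cj.
\]
Let $j\to\infty$. By measurable selection \cite[Theorem 14.60]{RW}, the supremum of $(Zg,\xi)$ over $\xi\in\cK_1$ is $\int_\Omega H_{K_1}(x,Zg(x))\,dx$. It follows that
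\[
H_{K_1}(x,Zg(x))\le H_{K_2}(x,Zg(x))\quad\text{for a.e. }x.
\]
The set $X_0$ is countable and the support functions are continuous on $\D$. Thus \eqref{eq:span} yields $K_1(x)\subset K_2(x)$ for a.e. $x$. Exchanging the two bodies gives the reverse inclusion.
\end{proof}

For a homogeneous elasticity tensor, the interior can be observed through finitely many scalar signals. Let $\mathcal P$ be the space of polynomial solutions $g$ of $Lg=0$ of degree at most two, with $g(0)=0$ and $\nabla g(0)$ symmetric. Its dimension is $7$ when $n=2$ and $21$ when $n=3$.

\begin{proposition}\label{prop:finite}
Suppose that $C$ is constant, $\Gamma=\partial\Omega$, and $\R^n\setminus\oO$ is connected. Then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:single} hold with $\mathcal P$ in place of $X$, both in the definition of a loading and in the measurement \eqref{eq:traction}.
\end{proposition}

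\begin{proof}
The particular space $X$ entered the proof of (i) and (ii) only through Lemmas \ref{lem:interp} and \ref{lem:complete}. By Lemma \ref{lem:quadratic}, every continuous field is interpolable with respect to $\mathcal P$. This replaces Lemma \ref{lem:interp}.

To replace Lemma \ref{lem:complete}, let $\mathcal T$ consist of the restrictions of all divergence-free fields in $C_c^\infty(\R^n;\Sym)$. Suppose that $\rho\in S$ and $A\rho$ is orthogonal to $\mathcal T$. By Lemma \ref{lem:donati}, the extension of $A\rho$ by zero is $e(v)$ for some $v\in H^1_{\rm loc}(\R^n;\R^n)$. After subtracting a rigid motion, $v=0$ on the connected set $\R^n\setminus\oO$. Thus $v\in H_0^1(\Omega;\R^n)$ and $(A\rho,\rho)=(e(v),\rho)=0$, so $\rho=0$.
\end{proof}

\section{A counterexample to unique solvability}\label{sec:counter}

The reachable yield set can be the whole yield set. For instance, suppose that $C$ and $K$ are constant and $\Gamma=\partial\Omega$. Then every $\xi\in K$ is reached at time $1$ under the loading $f(t,x)=t(A\xi)x$.

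In general, however, a perfectly plastic layer limits the force that can be transmitted to the material it surrounds. The next example shows that this can hide part of the yield set from all measurements.

\begin{proposition}\label{prop:counter}
Let $O'\subset\subset O\subset\subset\Omega$ be balls. Let $K_1(x)=B_1$ for $x\notin O$ and $K_1(x)=\Sym$ for $x\in O$. There is $k>0$ with the following property. Every yield set $K_2$ that equals $K_1$ outside $O'$ and contains $B_k$ in $O'$ gives the same stress as $K_1$ under every loading.
\end{proposition}

\begin{proof}
Let $f$ be locally Lipschitz and $\sigma=\sigma_1^f$. If $\tau\in C_c^\infty(O;\Sym)$ is divergence-free, we may take $\xi=\sigma\pm\tau$ in \eqref{eq:VI}. This gives $(A\dot\sigma,\tau)=0$, and hence $(A\sigma(t),\tau)=0$ for all $t$.

By Lemma \ref{lem:donati}, $A\sigma(t)=e(v)$ in $O$. By Korn's inequality on the ball $O$, we can subtract a rigid motion and extend $v$ to an element of $H_0^1(\Omega;\R^n)$ with $\|v\|_{H^1}\le c\|\sigma(t)\|_{L^2(O)}$. Since $(\sigma(t),e(v))=0$ and $|\sigma|\le1$ outside $O$,
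\[
\int_OA\sigma:\sigma\,dx=-\int_{\Omega\setminus O}\sigma:e(v)\,dx\le c\|\sigma(t)\|_{L^2(O)}.
\]
So $\|v\|_{H^1}\le c$, with $c$ independent of $f$ and $t$. As $Lv=0$ in $O$, interior regularity gives $|\sigma|\le k$ in $O'$ for a fixed $k$.

Thus $\sigma$ takes values in $K_2\subset K_1$, and it solves \eqref{eq:VI} for $K_2$ as well. General loadings follow by continuity.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app}

The first lemma is a version of Donati's theorem, see \cite{ACGK}. We include a proof, based on the Ces\`aro--Volterra formula, that applies in every dimension.

\begin{lemma}\label{lem:donati}
Let $U\subset\R^n$ be open and connected. If $q\in L^2(U;\Sym)$ is orthogonal to all divergence-free fields in $C_c^\infty(U;\Sym)$, then $q=e(v)$ for some $v\in H^1_{\rm loc}(U;\R^n)$.
\end{lemma}

\begin{proof}
For a smooth symmetric field $a$ and $y\in\R^n$, define the one-forms
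\[
\theta_i^y(a)=\big[a_{ik}+(y_j-x_j)(\partial_ja_{ik}-\partial_ia_{jk})\big]\,dx_k,
\]
with summation over repeated indices. If $a=e(v)$, then $\theta_i^y(a)$ is the differential of $v_i+\frac12(\partial_jv_i-\partial_iv_j)(y_j-x_j)$. So integration of $\theta_i^y(a)$ over a closed curve defines a compactly supported, divergence-free, $\Sym$-valued distribution acting on $a$.

Let $U'\subset\subset U$ be smooth and connected, and let $q_\delta$ be a mollification of $q$ with $\delta$ small. For closed curves in $U'$, the mollifications of the above distributions are admissible test fields for $q$. Hence all periods of $\theta^y(q_\delta)$ in $U'$ vanish. The integral of $\theta^y(q_\delta)$ from a base point to $x$ is therefore well defined, and it has the form $w(x)+W(x)y$ with $W$ skew-symmetric. The field $v_\delta(x)=w(x)+W(x)x$ satisfies $\nabla v_\delta=q_\delta+W$, so $e(v_\delta)=q_\delta$.

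Normalize $v_\delta$ to be orthogonal to the rigid motions on a fixed ball. By Korn's inequality, $v_\delta$ converges in $H^1(U')$ as $\delta\to0$. The limits are consistent as $U'$ exhausts $U$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If $C$ is constant and $x\ne y$, then $g\mapsto(\sigma_g(x),\sigma_g(y))$ maps $\mathcal P$ onto $\Sym\times\Sym$.
\end{lemma}

\begin{proof}
Linear displacements give all constant stresses. With $z=x-y$, it thus suffices to show that $u\mapsto(z\cdot\nabla)e(u)$ maps the homogeneous quadratic solutions of $Lu=0$ onto $\Sym$.

Let $\zeta$ be orthogonal to the range. On the space of all homogeneous quadratic fields, the functional $u\mapsto\zeta:(z\cdot\nabla)e(u)$ vanishes on the kernel of $L$. So it equals $a\cdot Lu$ for some $a\in\R^n$. Taking $u(x')=\frac12(\theta\cdot x')^2w$, we get
\[
(z\cdot\theta)\,(w\cdot\zeta\theta)=(a\odot\theta):C(w\odot\theta)\qquad\text{for all }\theta,w\in\R^n,
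\]
where $\odot$ is the symmetrized tensor product. Choosing $w=a$ and $0\ne\theta\perp z$ gives $a\odot\theta=0$, so $a=0$. Then $\zeta\theta=0$ whenever $z\cdot\theta\ne0$, and hence $\zeta=0$.
\end{proof}

\end{document}
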